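\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\Brane}{\operatorname{Brane}}

\begin{document}
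\title{Twist spuns, Seifert fibrations, and cluster charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la$ be the Legendrian $(k,n-k)$ torus link, $\rho$ its K\'alm\'an loop, and $d=n/\gcd(n,\ell)$. We prove that the twist spun $\Sigma_{\rho^\ell}(\la)$ has an embedded exact Lagrangian filling only if $k\equiv-1,0,1\pmod d$. Together with a construction of Chen, Galloway, Hughes and Wei, this decides fillability in all cases and proves their conjecture, extending an obstruction of Hughes and Roy. We assume nothing about orientability or the Maslov class, and the obstruction holds for cyclic rotations of all positive braids containing a half twist. Further, we show that every filling is smoothly the mapping torus of a periodic map, and that for torus links it is unique up to diffeomorphism relative to the boundary. For $k=2$ we show that every filling induces a cluster chart.
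\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Legendrian tori in standard contact $\R^5$ obtained by twist-spinning a periodic positive braid. A filling of the link that has the symmetry of the braid gives a filling of the twist spun, namely its mapping torus. We prove several converses. An arbitrary filling of the twist spun carries a smooth circle action, and this action has at most one singular orbit. From this we determine which twist spuns of torus links are fillable and find the diffeomorphism type of all their fillings. For two-stranded torus links we also find all the toric charts that fillings induce.

\subsection{Scientific context}
Twist spuns were introduced by Ekholm and K\'alm\'an \cite{EK}. Hughes and Roy \cite{HR} related their fillings to folded cluster algebras, in the spirit of the conjectural classification of \cite{Casals}. Their main examples come from the torus link $\la(k,n-k)$, the $(-1)$-closure of $(\sigma_1\cdots\sigma_{k-1})^n$, and the powers of its K\'alm\'an loop $\rho$ \cite{Kalman}.

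Following a suggestion of Treumann, they obstructed fillings of $\Sigma_{\rho^\ell}(\la(k,n-k))$ by showing that its sheaf moduli has no rational points \cite[Theorems 1.18 and 6.23]{HR}. Their theorem requires $k\in\{2,3\}$, $\gcd(\ell,n)=1$, and further divisibility conditions on $n$. Rational points cannot decide the general case. For example, the sheaf moduli of $\Sigma_\rho(\la(2,4))$ has a point over $\Z$, given by three lines in a plane repeated twice.

In the other direction, Chen, Galloway, Hughes and Wei constructed a filling whenever $k\equiv-1,0,1$ modulo $n/\gcd(n,\ell)$. They conjectured that there is no orientable filling otherwise \cite[Theorem 1.1 and Conjecture 1.3]{CGHW}. As observed in \cite[Remark 1.15]{HR}, one difficulty is that a filling has no evident reason to be a mapping torus.

\subsection{Main results}
A \emph{filling} is always an embedded exact Lagrangian filling. It may be disconnected or non-orientable, and it may have any Maslov class. We write $d=n/\gcd(n,\ell)$.

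\subsubsection{Fillability}
Our first result proves the conjecture of \cite{CGHW}, without its orientability hypothesis.

\begin{theorem}\label{thm:torus}
Let $2\le k\le n-k$ and $\ell\in\Z$. The twist spun $\Sigma_{\rho^\ell}(\la(k,n-k))$ has a filling if and only if $k\equiv-1,0$ or $1\pmod d$. In particular, it has none when $\gcd(\ell,n)=1$.
\end{theorem}

The ``if'' direction is \cite[Theorem 1.1]{CGHW}, and we use that result nowhere else. The ``only if'' direction holds more generally. Let $w$ be a positive braid word on $k\ge2$ strands and let $\beta=w^n$ have length $|\beta|$. We assume throughout that
\[
\beta=\beta'\Delta
\]
for a positive braid $\beta'$, where $\Delta$ is the half twist. Let $\la$ be the $(-1)$-closure of $\beta$, and let $\rho$ be the cyclic rotation that conjugates $\beta$ by $w$.

\begin{theorem}\label{thm:main}
If $L$ is a filling of $\Sigma_{\rho^\ell}(\la)$, then the following hold.
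\begin{enumerate}
\item $L$ is orientable and its Maslov class vanishes.
\item $k\equiv-1,0$ or $1\pmod d$.
\item $L$ is diffeomorphic, relative to its boundary, to the mapping torus of a diffeomorphism $\psi$ of order $d$ of a surface $S$ with $\partial S=\la$ and $\chi(S)=k^2-|\beta|$. The group $\langle\psi\rangle$ acts freely if $d\mid k$, and otherwise acts freely outside a single fixed point.
\end{enumerate}
\end{theorem}

\subsubsection{Uniqueness of the smooth type}
Some of these surfaces have infinitely many fillings up to Hamiltonian isotopy \cite[Theorem 1.12]{HR}. The underlying manifold is nevertheless unique.

\begin{theorem}\label{thm:unique}
Suppose that any two components of $\la$ have positive linking number, as is the case for torus links. Then every filling of $\Sigma_{\rho^\ell}(\la)$ is connected, and any two fillings are diffeomorphic relative to the boundary.
\end{theorem}

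\subsubsection{Toric charts}
Under a foldability hypothesis, Hughes and Roy show that every cluster chart comes from a filling \cite[Theorem 1.14]{HR}. We prove the converse for $k=2$. Here a microlocal rank one sheaf on the twist spun consists of a plane $V$, lines $l_i\subset V$ for $i\in\Z/n$ with $l_i\ne l_{i+1}$, and an automorphism $A$ of $V$ with $Al_i=l_{i+\ell}$. The chart $\cT_L$ of a filling $L$ is the set of isomorphism classes of sheaves that come from rank one local systems on $L$. A triangulation $T$ of the $n$-gon that is invariant under $i\mapsto i+\ell$ defines the cluster chart $\cT_T$, on which $l_i\neq l_j$ for all edges $ij$ of $T$.

\begin{theorem}\label{thm:charts}
Let $n\ge4$. For every filling $L$ of $\Sigma_{\rho^\ell}(\la(2,n-2))$, there is a unique invariant triangulation $T$ with $\cT_L=\cT_T$.
\end{theorem}

Each $\cT_T$ is induced by the mapping torus of a symmetric weave \cite[Section 6]{HR}. The number of charts induced by fillings is therefore the number of invariant triangulations. This is the Catalan number $C_{n-2}$ for $d=1$, it is $\frac nd\,C_{n/d-1}$ for $d=2,3$, and it is zero for $d\ge4$.

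\begin{remark}
Conjecture 1.17 of \cite{HR} predicts one filling for each seed. The numbers printed there for $d=2,3$ should be replaced by the counts above; for instance, the square has two centrally symmetric triangulations. With this correction, we prove the conjecture for $d\ge4$, and for $d\le3$ we prove it at the level of charts. We do not prove that fillings with the same chart are Hamiltonian isotopic.
\end{remark}

The proof of Theorem~\ref{thm:main} starts from a front for the twist spun that is invariant under a circle action. Monodromy along the orbits is a natural automorphism of the sheaves on the twist spun, and it yields a central element of $\pi_1(L)$. By a theorem of Waldhausen, $L$ is Seifert fibered. We then compute one Euler form in two ways, on the base orbifold and on the front. The comparison embeds the holonomies around the singular fibers isometrically in $\Z^d$, and this forces the congruence.

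The monodromy automorphism is that of Verdier's monodromic sheaves \cite{Verdier}, and it plays the role of a Seidel element \cite{Seidel}. The use of local systems of infinite rank to control fundamental groups follows \cite{Abouzaid,Guillermou}.

\subsection{Organization}
Sections~\ref{sec:top} and~\ref{sec:sheaves} contain the topological and sheaf-theoretic background. In Section~\ref{sec:inv} we compute with sheaves on the twist spun. Theorems~\ref{thm:torus}, \ref{thm:main} and~\ref{thm:unique} are proved in Section~\ref{sec:fillings}, and Theorem~\ref{thm:charts} in Section~\ref{sec:charts}.

\section{Background - Topology}\label{sec:top}

\subsection{Twist spuns and their fillings}
We view $\R^5$ as an open subset of the contact sphere in $\C^3$, with Liouville form $\frac12(p\,\dd q-q\,\dd p)$. A filling is a properly embedded exact Lagrangian in $\C^3$ that agrees outside a compact set with the cone on the given Legendrian. This includes fillings in the symplectization of $\R^5$. For topological statements we truncate the cone.

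The link $\la$ is the satellite of the max-tb unknot $U$ whose pattern is the closure of $\beta$ in $J^1S^1$. We draw the pattern with $n$-fold rotational symmetry. The loop $\rho^\ell$ rotates it through the angles $2\pi\ell\theta/n$, for $0\le\theta\le1$. The front of $\Sigma_{\rho^\ell}(\la)$ is obtained by placing the fronts of this loop in the half-planes around a vertical axis in $\R^3$. Thus $\Sigma_{\rho^\ell}(\la)$ is a satellite of the spun of $U$, and its pattern in $J^1(S^1\times S^1)$ is traced out by the rotating braid.

\subsection{A toroidal front}
Let $\Gamma\subset\R^2$ be the closed braid diagram of $\beta$, drawn symmetrically around the origin, transverse to all rays, and cooriented outward. Let $r$ be the rotation by $2\pi\ell/n$, which has order $d$. Put
\[
M=(\R^2\times\R)\,/\,\big((x,\theta+1)\sim(rx,\theta)\big).
\]
Rotating the plane at level $\theta$ by $2\pi\ell\theta/n$ identifies $M$ with $\R^2\times S^1$, which we embed in $\R^3$ as an open solid torus of revolution. Let $\Sigma\subset T^\infty\R^3$ be the Legendrian whose cooriented front is the image of $\Gamma\times\R$. Translation in $\theta$ defines an action of the circle $\R/d\Z$ on $M$. It preserves the front and is free on $\Sigma$.

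\begin{lemma}\label{lem:model}
There is an exact symplectomorphism $\C^3\to T^*\R^3$ that takes each filling of $\Sigma_{\rho^\ell}(\la)$ to an exact Lagrangian equal to the cone on $\Sigma$ outside a compact set.
\end{lemma}

\begin{proof}
Choose a radial diffeomorphism $\phi$ of $\R^3$ with $\phi(p)=|p|p$ for $|p|\ge1$, and set $P=\phi(p)$ and $Q=(D\phi)^{-T}q$. Then $Q\,\dd P=q\,\dd p$. Where $|p|\geq1$, Euler's identity gives $P\cdot Q=\frac12p\cdot q$, and hence $P\,\dd Q=\frac12(p\,\dd q-q\,\dd p)$. So $(q,p)\mapsto(Q,P)$ is an $O(3)$-equivariant exact symplectomorphism that identifies $S^5\cap\{p\ne0\}$ with $T^\infty\R^3$ and matches conic ends. Contact embeddings of a ball are unique up to isotopy, so we may take $\R^5$ to be $J^1\R^2\subset T^\infty\R^3$.

It remains to isotope $\Sigma_{\rho^\ell}(\la)$ to $\Sigma$ in $S^5$. Draw the front of $U$ in the plane $Q_2=0$, close to the point $(1,0,0)$. Let $U'$ be the outward conormal, in this plane, of a small circle around that point. Both are max-tb unknots in $S^3=S^5\cap\{q_2=p_2=0\}$. Since $q=Q+(Q\cdot P)P$ when $|P|=1$, both lie in the hemisphere $q_1>0$. This hemisphere is tight, so they are Legendrian isotopic inside it \cite{EF}.

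Rotation about the third axis turns each Legendrian knot in the hemisphere into an embedded Legendrian torus. We obtain an isotopy from the spun of $U$ to the outward conormal of a torus of revolution. A collar of this torus gives a standard neighborhood of its conormal, in which the satellite with our pattern is $\Sigma$.
\end{proof}

From now on we work with $\Sigma$ and with fillings in $T^*\R^3$.

\subsection{Seifert fibrations}
Waldhausen \cite{Waldhausen} proved that a compact, orientable, irreducible, sufficiently large $3$-manifold whose fundamental group has nontrivial center is Seifert fibered. We need the following form of this theorem.

\begin{lemma}\label{lem:seifert}
Let $L$ be a compact connected orientable $3$-manifold with a free circle action on its nonempty boundary. Suppose that all the oriented orbits represent the same central element $h\ne1$ of $\pi_1(L)$. Then the action extends to an action on $L$ with finite stabilizers and orientable quotient surface.
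\end{lemma}

\begin{proof}
A nontrivial free product has trivial center. Hence $L$ is irreducible, by the Poincar\'e conjecture, and Waldhausen's theorem applies. The lemma is clear for the solid torus and for $T^2\times I$.

In the other cases $\partial L$ is incompressible. The orbifold fundamental group of the base is a nontrivial free product of cyclic groups, provided that we fiber the twisted $I$-bundle over the Klein bottle over a disk. So $h$ is a power of the regular fiber. The base is orientable, as otherwise $h$ would be conjugate to $h^{-1}$. Since $h$ is primitive in each boundary torus, it is the regular fiber, suitably oriented. An isotopy in a collar now makes the fibration agree with the given action.
\end{proof}

\section{Background - Sheaves}\label{sec:sheaves}

Coefficients are in $\C$ unless stated otherwise. Complexes may be unbounded and stalks may have infinite dimension. A \emph{sheaf} or \emph{local system} is always concentrated in degree zero.

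\subsection{Sheaves on the link and on the twist spun}
Let $\cD$ be the derived category of compactly supported complexes on $\R^2$ with singular support at infinity in the conormal lift of $\Gamma$. By \cite[Section 3]{STZ}, its objects are described by three local conditions:
\begin{enumerate}
\item They are locally constant on the faces and arcs of $\Gamma$, and zero on the unbounded face.
\item The stalk at an arc or crossing maps isomorphically to the stalk on its outer face. Each arc therefore gives a map from its outer face to its inner face, whose cone is the \emph{microstalk}.
\item At each crossing, the resulting square of four faces is a homotopy pushout.
\end{enumerate}
Along a generic ray, an object $G$ gives a sequence $0=G_0\to G_1\to\dots\to G_k=V$, where $V$ is the stalk at the origin. Braid moves induce equivalences that do not change objects away from the move \cite{GKS,STZ}.

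Let $\cC$ be the derived category of compactly supported complexes on $\R^3$ with singular support at infinity in $\Sigma$. Each $F\in\cC$ is supported in $M$, and its lift to $\R^2\times\R$ is the pullback of some $\bar F\in\cD$. So $F$ is equivalent to $\bar F$ together with an isomorphism $\bar F\simeq r^*\bar F$; compare \cite[Proposition 6.3]{HR}. This isomorphism induces an automorphism $A$ of $V$. Writing $\Theta$ for conjugation by these isomorphisms, we have the Wang sequence
\begin{equation}\label{eq:wang}
\cdots\to\Ext^j(F,F')\to\Ext^j(\bar F,\bar F')\xrightarrow{\Theta-1}\Ext^j(\bar F,\bar F')\to\cdots.
\end{equation}

Let $\operatorname{act},\operatorname{pr}\colon M\times\R/d\Z\to M$ be the action and the projection. The complex $\operatorname{act}^*F$ is locally constant along the circle factor. Its monodromy is a natural automorphism $c_F$ of $F$, and
\begin{equation}\label{eq:fib}
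\fib(c_F-1)\simeq\operatorname{pr}_*\operatorname{act}^*F.
\end{equation}
On each stalk, $c_F$ is the monodromy along the orbit. On $V$ it is $A^d$.

\subsection{Sheaf quantization}
A filling $L$ carries a locally constant sheaf of categories $\Brane_L$, whose fiber is the derived category of vector spaces. Transport around a loop shifts degrees by the Maslov number. If the Maslov class and $w_2(L)$ vanish, then $\Brane_L$ is constant, already with real coefficients, and its sections are complexes with locally constant cohomology. See \cite{Guillermou,JT} for these facts. The following is our only input about fillings; see also \cite[Appendix B]{CL}.

\begin{theorem}[Jin--Treumann \cite{JT}]\label{thm:JT}
A filling $L$ of $\Sigma$ determines a fully faithful exact linear functor $\Phi\colon\Brane_L(L)\to\cC$. Its composite with microlocalization along $\Sigma$ is restriction to the boundary. The functor is defined over $\R$ and is compatible with extension of scalars.
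\end{theorem}

The essential image of $\Phi$ is thus closed under cones and direct summands. Over the smooth part of the front, the microstalks of $\Phi(E)$ are the stalks of $E$, up to a shift and a rank one twist that do not depend on $E$.

\section{Sheaf invariants of twist spuns}\label{sec:inv}

\subsection{Splitting of complexes}
Call a complex $G$ \emph{split} if all the connecting maps $\tau_{>j}G\to\tau_{\le j}G[1]$ vanish. Each $\cH^j(G)[-j]$ is then a direct summand of $G$. The next lemma is where the half twist is used.

\begin{lemma}\label{lem:hereditary}
\begin{enumerate}
\item The cohomology sheaves of an object of $\cD$ belong to $\cD$.
\item For sheaves $G,G'\in\cD$, the complex $\cE=R\mathcal{H}om(G,G')$ is a sheaf, and $\Ext^j(G,G')=0$ for $j\ge2$.
\item Every object of $\cD$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $G\in\cD$, a generic ray, and $0<i<k$. Lift $G$ to the universal cover of the punctured plane and read two full turns of the braid, starting at the ray. This word contains $\beta$. Since $\sigma_j\Delta=\Delta\sigma_{k-j}$, braid moves make it start with $\Delta$. Further moves make $\Delta$ start with the braid that passes the outer $i$ strands across the other $k-i$.

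The crossings of this last braid form a rectangular grid of pushout squares. Its corners are $0$, $G_i$, $V$, and the term $G^+_{k-i}$ of the sequence at the far end of $\Delta$. Therefore
\begin{equation}\label{eq:opposite}
G_i\oplus G^+_{k-i}\simeq V.
\end{equation}
It follows that all the maps across arcs are injective on cohomology. The long exact sequence at a crossing then breaks into short exact sequences, so each $\cH^j(G)$ satisfies the three local conditions.

(2) Near any point, $G$ is a direct sum of a constant sheaf and of constant sheaves on the open inner sides of the strands through that point, extended by zero. These are projective representations of the local poset of strata. So $\cE$ is a sheaf, and $\Ext^*(G,G')$ is computed by the cellular cochains of $\cE$, which lie in degrees $0,1,2$.

To show that $H^2$ vanishes, apply braid moves so that a word for $\Delta$ appears in $\Gamma$. This does not change $V$, so by the injectivity in (1) our objects remain sheaves. A $2$-cochain assigns to each face a linear map between the stalks of $G$ and $G'$. Modulo coboundaries, a map on the inner face of an arc that preserves the outer subspaces equals its restriction to the outer face.

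Linear maps extend from subspaces, so every class is represented by a map $V\to V'$ on the central face. If this map preserves the flags along some ray, it can be pushed to the unbounded face, and its class is zero. By \eqref{eq:opposite}, the flags at the two ends of $\Delta$ are opposite, in both $V$ and $V'$. Every map $V\to V'$ is the sum of a block upper triangular map and a block lower triangular map, so $H^2=0$.

(3) After subdivision, objects of $\cD$ are complexes of representations of a finite poset, which has finite global dimension. Hence $\Hom(\tau_{>j}G,\tau_{\le j}G[1])$ has a finite filtration by subquotients of the groups $\Ext^{a-b+1}(\cH^aG,\cH^bG)$ with $a>j\ge b$. These vanish by (1) and (2).
\end{proof}

\begin{lemma}\label{lem:split}
For $F\in\cC$ and $a\in\C^*$, the complex $\fib(c_F-a)$ is split.
\end{lemma}

\begin{proof}
After tensoring with a rank one local system on $M$, we may assume $a=1$. Let $\varpi\colon\R^2\times\R/d\Z\to M$ be the $d$-fold cover, and let $\pi$ be its projection to $\R^2$. By \eqref{eq:fib} and proper base change,
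\[
\varpi^*\fib(c_F-1)\simeq\pi^*\pi_*\varpi^*F.
\]
The object $\pi_*\varpi^*F$ is the fiber of an endomorphism of $\bar F$, so it lies in $\cD$ and is split. Thus $\varpi^*$ kills the connecting maps of $\fib(c_F-1)$. In characteristic zero the unit $\operatorname{id}\to\varpi_*\varpi^*$ has a left inverse, so $\varpi^*$ is faithful.
\end{proof}

\subsection{An Euler form}
Let $F\in\cC$ be a sheaf of finite rank with $c_F=1$. Then $A^d=1$. Define $m(F)\in\Z^{\Z/d}$ by letting its $j$th entry be the multiplicity of the eigenvalue $e^{2\pi\ii j/d}$ of $A$. Given two such sheaves, with microlocal ranks $\kappa$ and $\kappa'$ on the strands, put
\[
\cross(F,F')=\tfrac12\sum(\kappa_a\kappa'_b+\kappa_b\kappa'_a).
\]
The sum is over the crossings of $\Gamma$, and $a,b$ are the two strands at the crossing. In microlocal rank one, $\cross(F,F')=|\beta|$.

\begin{lemma}\label{lem:euler}
For such $F$ and $F'$,
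\[
\dim\Ext^0(F,F')-\dim\Ext^2(F,F')=m(F)\cdot m(F')-\frac{\cross(F,F')}d.
\]
\end{lemma}

\begin{proof}
We have $\Theta^d=1$. By \eqref{eq:wang} and Lemma~\ref{lem:hereditary}, the left side is the Euler characteristic of the $\Theta$-invariant part of $\Ext^*(\bar F,\bar F')$. It is therefore the average over $j\in\Z/d$ of the supertrace of $\Theta^j$ on the cellular cochains of $\cE=\mathcal{H}om(\bar F,\bar F')$. For $j\ne0$, the rotation $r^j$ moves every bounded cell except the central face, so the supertrace is $\tr(A^{-j})\tr(A'^j)$.

For $j=0$ we compute the compactly supported Euler characteristic of $\cE$ in polar coordinates. The origin contributes $\dim V\dim V'$. On a generic open ray, number the strands from the outside and pair each point of $\Gamma$ with the interval just inside it. The ray then contributes $-\sum_{a<b}\kappa_a\kappa'_b$. On a ray through a crossing of $a$ and $b$, both terms $\kappa_a\kappa_b'$ and $\kappa_b\kappa_a'$ occur in this sum, while exactly one occurs on each side. Summing over the circle of rays gives $\dim V\dim V'-\cross(F,F')$ in total. The lemma follows from the orthogonality of characters.
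\end{proof}

\section{Fillings of twist spuns}\label{sec:fillings}

Throughout this section, $L$ is a filling of $\Sigma$.

\subsection{The Maslov class}

\begin{proposition}\label{prop:maslov}
The filling $L$ is orientable, has vanishing Maslov class, and has no closed component. We can trivialize $\Brane_L$ over $\R$ so that $\Phi$ takes local systems to sheaves.
\end{proposition}

\begin{proof}
Let $L_0$ be a component of $L$. Its universal cover is a simply connected $3$-manifold, hence spin, so $\Brane_L$ is constant there. Push a rank one section forward to $L_0$ by summing over the sheets. This gives a section $P$, supported on $L_0$, whose stalk cohomology $W$ is nonzero and of countable dimension.

Write $c_{\Phi(P)}=\Phi(u)$. If $u-a$ were invertible on $W$ for all $a\in\C$, then $W$ would be a vector space over the field of rational functions, and its dimension over $\C$ would be uncountable. So $\fib(u-a)\ne0$ for some $a$, and $a\ne0$ because $u$ is invertible. By Lemma~\ref{lem:split}, the image of $\fib(u-a)$ is split. After a shift, $\fib(u-a)$ therefore has a nonzero summand $E_0$ such that $\Phi(E_0)$ is a sheaf.

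The microstalks of this sheaf lie in degree zero, since its maps across arcs are injective, and they are not all zero. So $\partial L_0\ne\emptyset$, and each stalk of $E_0$ on $L_0$ is nonzero and lies in a single degree. Such a stalk is not isomorphic to any proper shift of itself. Hence the Maslov class of $L_0$ vanishes, and so does its reduction $w_1(L_0)$.

An orientable $3$-manifold is spin, so we can trivialize $\Brane_L$ on $L_0$. We shift the trivialization so that $E_0$ has degree zero. Then $\Phi(E)$ has microstalks in degree zero for every local system $E$ on $L_0$. Its stalks are iterated extensions of its microstalks, so it is a sheaf.
\end{proof}

We fix this trivialization. It determines a Maslov grading of $L$, and hence an orientation, whose restrictions to $\Sigma$ do not depend on $L$.

\subsection{The circle action}

\begin{proposition}\label{prop:action}
The class $[\dd\theta]\in H^1(\Sigma;\Q)$ extends to a class $\tilde\theta\in H^1(L;\Q)$. The circle action on $\Sigma$ extends to $L$, with finite stabilizers and orientable quotient surface $B$. On each component of $L$, the regular orbit $h$ is central in the fundamental group, and there is $\epsilon\in\R^*$ such that
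\begin{equation}\label{eq:center}
c_{\Phi(E)}=\Phi(\epsilon h)
\end{equation}
for every local system $E$ on that component.
\end{proposition}

\begin{proof}
Let $J$ be the rank two unipotent local system on $M$ with extension class $[\dd\theta]$. Then $\Phi(\C_L)\otimes J$ is an extension of $\Phi(\C_L)$ by itself. By full faithfulness, it comes from a class in $H^1(L;\C)$. Microlocalization commutes with tensoring by $J$, so this class restricts to $[\dd\theta]$. By linear algebra there is also a rational extension $\tilde\theta$.

Let $E$ be a local system on a component $L_0$, and write $c_{\Phi(E)}=\Phi(u)$ for an automorphism $u$ of $E$. Let $x\in\partial L_0$ lie over a smooth point of the front. Its orbit $h_x$ stays over the smooth part, and $c_{\Phi(E)}$ acts on the microstalk by the monodromy along this orbit. By Theorem~\ref{thm:JT}, $u$ acts on $E_x$ as $\epsilon_xh_x$, where $\epsilon_x\in\R^*$ does not depend on $E$.

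Now let $E$ be the regular representation of $\pi_1(L_0,x)$. Since $u$ commutes with parallel transport, $h_x$ is central. For the same reason $\epsilon_xh_x=\epsilon_yh_y$ in the group ring, for any other such point $y$ joined to $x$ by a path. So neither $\epsilon_x$ nor $h_x$ depends on $x$, which gives \eqref{eq:center}. Finally $\tilde\theta(h)=d$, so $h\ne1$ and Lemma~\ref{lem:seifert} applies.
\end{proof}

\subsection{The singular fibers}
Let $f_1,\dots,f_s$ be the singular fibers of all the components of $L$, with multiplicities $d_1,\dots,d_s\ge2$. Let $\cX$ be the set of rank one local systems $E$ on $L$ with $c_{\Phi(E)}=1$. By \eqref{eq:center}, this prescribes the holonomy along $h$ on each component. The set $\cX$ is nonempty because $h$ has infinite order in homology.

On each component, the quotient of the fundamental group by $h$ is the free product of a free group and the groups $\Z/d_a$ generated by its singular fibers. So within $\cX$ we can multiply the holonomies $E(f_a)$ independently by arbitrary $d_a$th roots of unity. We write $m(E)$ for $m(\Phi(E))$. For $E\in\cX$, its entries add up to $k$.

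\begin{lemma}\label{lem:isometry}
For $E,E'\in\cX$,
\[
m(E)\cdot m(E')=\chi(B)+\frac{|\beta|}d-\#\{a: E(f_a)\ne E'(f_a)\}.
\]
\end{lemma}

\begin{proof}
Let $N=E^\vee\otimes E'$, and let $B'\subset B$ be the complement of the images of those $f_a$ on which $N$ is nontrivial. Then $N$ descends to a local system $N'$ on $B'$, with nontrivial monodromy around each deleted point. The zeroth and first direct images of $N$ on $B$ are both isomorphic to the extension of $N'$ by zero. Its cohomology is $H^*(B';N')$, which vanishes in degree two. The Leray spectral sequence gives
\[
H^0(L;N)=H^0(B';N'),\qquad H^2(L;N)=H^1(B';N').
\]
The difference of their dimensions is $\chi(B')$. Since $H^*(L;N)=\Ext^*(\Phi(E),\Phi(E'))$, the claim follows from Lemma~\ref{lem:euler}.
\end{proof}

For $t\in\R$, let $\eta_t$ be the rank one local system with holonomy $\exp(2\pi\ii t\tilde\theta/d)$, and put $\eta=\eta_1$. Since $d_af_a=h$ in homology, we have $\eta(h)=1$ and $\eta(f_a)=e^{2\pi\ii/d_a}$. Let $\tau$ be the cyclic shift of $\Z^{\Z/d}$ that takes the basis vector $e_j$ to $e_{j+1}$.

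\begin{lemma}\label{lem:rotate}
If $E$ is a local system of finite rank with $c_{\Phi(E)}=1$, then $m(E\otimes\eta)=\tau m(E)$.
\end{lemma}

\begin{proof}
Choose $b\geq1$ with $b\tilde\theta$ integral. Let $R=\C[z^{\pm1}]$, regarded as a local system with holonomy $z^{b\tilde\theta}$. The ring $R$ acts on the sheaf $\Phi(E\otimes R)$. Its microstalks are free $R$-modules of finite rank, hence so is $V$, and $A$ is $R$-linear.

By exactness, specializing $z$ to $e^{2\pi\ii t/(bd)}$ gives $\Phi(E\otimes\eta_t)$. The corresponding matrices $A_t$ depend continuously on $t$, and $A_t^d=e^{2\pi\ii t}$ by \eqref{eq:center}. Thus the eigenvalues of $e^{-2\pi\ii t/d}A_t$ are $d$th roots of unity, with constant multiplicities. Now compare $t=0$ with $t=1$.
\end{proof}

\begin{proposition}\label{prop:fibers}
One of the following holds, for every $E\in\cX$.
\begin{enumerate}
\item There is no singular fiber, $m(E)$ is a constant vector, and $d\mid k$.
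\item There is exactly one singular fiber, its multiplicity is $d\geq 2$, the vector $m(E)$ differs from a constant vector by some $\pm e_j$, and $k\equiv\pm1\pmod d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $E\in\cX$. For each $a$, choose $E_a\in\cX$ that differs from $E$ on $f_a$ and on no other singular fiber. Put $v_a=m(E_a)-m(E)$. By Lemma~\ref{lem:isometry}, $|v_a|^2=2$. The entries of $v_a$ add up to zero, so $v_a$ is a difference of two distinct basis vectors.

By Lemma~\ref{lem:rotate}, $\tau^jv_a=m(E_a\otimes\eta^j)-m(E\otimes\eta^j)$. Expanding with Lemma~\ref{lem:isometry}, we find
\[
v_a\cdot\tau^jv_a=2\iff d_a\mid j,\qquad\text{and}\qquad v_a\cdot\tau^jv_b=0\ \text{ for } a\ne b.
\]
On the other hand, $v_a\cdot\tau^jv_a=2$ means $\tau^jv_a=v_a$, which holds exactly when $d\mid j$. So $d_a=d$. If $a\ne b$, we could choose $j$ to align the entries $+1$ of $v_a$ and $\tau^jv_b$, making their product positive. Hence $s\le1$.

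Write $m=m(E)$. The same two lemmas now give $|m-\tau^jm|^2=2s$ for $0<j<d$. If $s=0$, then $m$ is constant. If $s=1$, the case $j=1$ shows that $m$ is a constant vector plus the indicator of a cyclic interval $I$ with $0<|I|<d$. If $2\le|I|\le d-2$, then $|m-\tau^2m|^2=4$, which is impossible. So $|I|$ is $1$ or $d-1$.
\end{proof}

In both cases $d\,|m|^2=k^2+s(d-1)$. Lemma~\ref{lem:isometry} with $E=E'$ then gives
\begin{equation}\label{eq:chi}
d\,\chi(B)=k^2-|\beta|+s(d-1).
\end{equation}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) follow from Propositions~\ref{prop:maslov} and~\ref{prop:fibers}.

Every component of $B$ has boundary and $s\le1$, so $H_1(L;\Z)\cong H^2(L,\Sigma;\Z)$ is torsion-free. The obstruction to extending $\theta\colon\Sigma\to\R/\Z$ over $L$ lies in this group. It vanishes rationally by Proposition~\ref{prop:action}, so it vanishes. Averaging over the circle action, we obtain a smooth extension with $\theta(t\cdot x)=\theta(x)+t$.

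Put $S=\theta^{-1}(0)$ and $\psi(x)=1\cdot x$. Then $L$ is the mapping torus of $\psi$, compatibly with the description of $\Sigma$ as a mapping torus. A regular orbit meets $S$ in $d$ points, and a singular orbit of multiplicity $d$ meets it once. The Riemann--Hurwitz formula and \eqref{eq:chi} give $\chi(S)=k^2-|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Since $(\sigma_1\cdots\sigma_{k-1})^k=\Delta^2$, Theorem~\ref{thm:main} applies and the congruence is necessary. It is sufficient by \cite[Theorem 1.1]{CGHW}. When $d=n$ it fails, because $2\le k\le n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $L=L_1\sqcup L_2$, and that the corresponding sublinks of $\la$ have $k_1,k_2>0$ strands. Choose rank one local systems $E_i$ on $L_i$ with $c_{\Phi(E_i)}=1$. They have disjoint supports, so Lemmas~\ref{lem:euler} and~\ref{lem:rotate} give
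\[
\tau^jm(E_1)\cdot m(E_2)=\cross(\Phi(E_1),\Phi(E_2))/d
\]
for all $j$. Summing over $j\in\Z/d$ gives $\cross(\Phi(E_1),\Phi(E_2))-k_1k_2=0$. The left side is the linking number of the two sublinks, since $\la$ is smoothly the closure of $\beta\Delta^{-2}$. This contradicts the hypothesis, so $L$ is connected.

The number $s$ is determined by $k$ and $d$. Hence \eqref{eq:chi} determines the connected oriented surface $B$ relative to its boundary. Fix sections $\gamma_1,\dots,\gamma_b$ of the circle action on the components of $\Sigma$. Remove from $L$ an invariant solid torus around the singular fiber, or around a regular fiber if $s=0$. The chosen sections extend over the remaining circle bundle. They identify it, relative to $\Sigma$, with $(B\setminus\text{disk})\times S^1$.

Let $\gamma_0$ be the resulting section on the new boundary torus, and orient all the $\gamma_i$ as boundary curves. Then $\tilde\theta(h)=d$ and $\tilde\theta(\gamma_0)=-\sum_{i\geq1}\int_{\gamma_i}\dd\theta$. The meridian of the removed solid torus spans the kernel of $\tilde\theta$ on this torus, so its slope does not depend on $L$. Thus all fillings are the same Dehn filling of the same manifold.
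\end{proof}

\section{Toric charts for two-stranded torus links}\label{sec:charts}

We now take $\beta=\sigma_1^n$ with $n\ge4$. By Theorem~\ref{thm:main} we may assume $d\le3$. Put $g=n/d$. Then $\ell\equiv\pm g\pmod n$, and after reversing the numbering if necessary we have $Al_i=l_{i+g}$. In this section, \emph{orbit} and \emph{invariant} refer to the rotation $i\mapsto i+g$ of the $n$-gon, and \emph{chords} include the sides. Since $d\le3$, every invariant set of noncrossing chords extends to an invariant triangulation.

\subsection{The folded cluster variety}
We work over $\R$. Let $A_0$ be the rotation of the plane by $\pi/d$. Let $\widetilde X$ be the variety of sequences of vectors $(v_i)_{i\in\Z}$ in the plane with
\[
v_{i+g}=A_0v_i,\qquad\det(v_i,v_{i+1})\ne0.
\]
The centralizer $Z$ of $A_0$ in $SL_2$ is $SL_2$ for $d=1$ and $SO_2$ otherwise. It acts freely on $\widetilde X$. So $X=\widetilde X/Z$ is a smooth irreducible affine variety, of dimension $N=2g-3$ for $d=1$ and $N=2g-1$ otherwise. These varieties and their cluster structures are known \cite{FZ,Fraser}, and we verify the properties that we use.

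A chord $e=ij$, with $i<j<i+n$, gives a function $x_e=\det(v_i,v_j)$ that depends only on the orbit of $e$. By classical invariant theory, $\R[X]$ is generated by the $x_e$ and the inverses of the side variables. An invariant triangulation $T$ has $N$ orbits of edges. Let $X_T\subset X$ be the locus where their variables are nonzero. A \emph{cluster monomial} is a Laurent monomial in the variables of one invariant triangulation, with nonnegative exponents on the diagonals.

\begin{lemma}\label{lem:cluster}
\begin{enumerate}
\item $X_T$ is a torus with coordinates $x_e$, one for each orbit of edges of $T$. The variable of any chord is a Laurent polynomial in these with positive coefficients. The form $\Omega=\bigwedge\dd\log x_e$ is regular on $X$.
\item The locus $X_T$ determines $T$.
\item The cluster monomials span $\R[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $i$ is an ear of $T$, then $x_{i-1,i+1}v_i=x_{i,i+1}v_{i-1}+x_{i-1,i}v_{i+1}$. With the other orbits of vectors held fixed,
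\[
\frac{\dd^2v_i}{x_{i-1,i}\,x_{i,i+1}}=\pm\frac{\dd\log x_{i-1,i}\wedge\dd\log x_{i,i+1}}{x_{i-1,i+1}}.
\]
Removing orbits of ears reduces us to a triangle if $d=1$, and to $g=1$ otherwise. In these cases $X$ is a torus, on which rescaling the vectors acts transitively. By induction $X_T$ is a torus, and $\Omega$ is a constant multiple of the form obtained by contracting $\prod_{i=1}^g\dd^2v_i/x_{i,i+1}$ with the generators of $Z$. Positivity is the usual Laurent positivity for Pl\"ucker coordinates in a triangulated polygon.

(2) The $x_e$ are irreducible real polynomials in $v_1,\dots,v_g$, and different orbits give non-proportional polynomials.

(3) Make the polygon regular, and consider a product of variables. If rotates of two of its chords cross, the Pl\"ucker relation replaces it by two products of smaller total Euclidean length. If a chord $ij$ crosses its own rotate, then $d=3$ and $g<j-i<2g$. In this case $A_0^2=A_0-1$ gives $x_{ij}=x_{i,j-g}+x_{j-2g,i}$, and both new chords are shorter. The number of factors stays fixed, so this process ends, with a sum of cluster monomials.
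\end{proof}

\subsection{Open tori}
The next proof uses a form of the valuative independence of theta functions, due in general to Cheung, Magee, Mandel and Muller \cite{CMMM}. We derive the case we need from the tree description of the positive tropical Grassmannian \cite{SW}. Let $t$ be the coordinate on $\Gm$.

\begin{proposition}\label{prop:tori}
An open subvariety $Y\subset X\times\Gm$ that is isomorphic over $\R$ to $\Gm^{N+1}$ equals $X_T\times\Gm$ for some invariant triangulation $T$.
\end{proposition}

\begin{proof}
Give the coordinates $y_0,\dots,y_N$ of $Y$ rationally independent real weights. The \emph{degree} of a Laurent polynomial in the $y_j$ is the largest weight of its monomials, and we extend it to rational functions. We first show that distinct products $\mu t^j$, with $\mu$ a cluster monomial and $j\in\Z$, have distinct degrees.

Fix an invariant triangulation $T_0$. By Lemma~\ref{lem:cluster}, $\Omega\wedge\dd\log t=J\bigwedge\dd\log y_j$ for a nonzero Laurent polynomial $J$. This $J$ is a determinant of logarithmic derivatives, each of degree at most zero. So $\deg J\le0$ for all choices of weights, and $J$ is constant. Comparing terms of degree zero shows that $J$ is the determinant of the leading exponents of $t$ and the $N$ variables of $T_0$. The degrees of these $N+1$ functions are therefore rationally independent.

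Consequently, no leading terms cancel when we add Laurent polynomials with positive coefficients in the variables of $T_0$. The numbers $\nu_{ij}=\deg x_{ij}$ thus satisfy
\[
\nu_{ac}+\nu_{be}=\max(\nu_{ab}+\nu_{ce},\ \nu_{ae}+\nu_{bc})
\]
for all vertices $a,b,c,e$ in cyclic order. By \cite{SW}, such numbers are the distances between the leaves of a unique planar tree, with leaves $1,\dots,n$ in cyclic order, no bivalent vertices, and real edge lengths that are positive on interior edges. By uniqueness, the tree and its lengths are invariant. It is dual to an invariant subdivision of an $n$-gon, so it has at most $N$ orbits of edges, with equality only if it is trivalent. But the $\nu_{ij}$ span a $\Q$-vector space of dimension at least $N$. So the tree is trivalent, and its $N$ lengths together with $\deg t$ are rationally independent.

Given $\mu$, replace each of its chords by its $d$ rotates. This gives an invariant weighted system of noncrossing chords, of total degree $d\deg\mu$. For each edge of the tree, count with weights the chords whose endpoints it separates. These counts are constant on orbits, so $\deg(\mu t^j)$ determines them and $j$. They in turn determine the system. Indeed, after adding sides to make all weights nonnegative, it is a system of disjoint arcs in a thickening of the tree, and at a trivalent vertex there is at most one way to join given numbers of arcs. This proves the claim about degrees.

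Since $Y$ is affine, its complement is a divisor. The preimage of this divisor in $\widetilde X\times\Gm$ is cut out by a reduced real polynomial $f$ in $v_1,\dots,v_g,t$, which $Z$ preserves up to a character. Neither $SL_2$ nor $SO_2$ has a nontrivial character over $\R$. Hence $f\in\R[X][t^{\pm1}]$.

Being a unit on $Y$, the function $f$ is a scalar multiple of a monomial in the $y_j$. Expand it in the products $\mu t^j$. Their degrees are distinct, so each product that occurs has degree at most $\deg f$. The same holds for the opposite weights. Each such product is therefore proportional to $f$. So $Y$ is the locus where one cluster monomial is nonzero, and it contains some $X_T\times\Gm$. An open embedding of tori is an isomorphism \cite[Lemma 4.4]{HR}, so equality holds.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
By Section~\ref{sec:fillings}, $L$ is connected and $H=H_1(L;\Z)$ is free of rank $2-\chi(B)$. Apply $\Phi$, with real coefficients, to the local system $R=\R[H]$. We obtain a free $R$-module $V$ of rank two, free rank one submodules $l_i$ with $V=l_i\oplus l_{i+1}$, and an automorphism $A$ with $Al_i=l_{i+g}$ and $A^d=\epsilon h$. By exactness, the specializations of these data at the complex points of $\operatorname{Spec}R$ are the elements of $\cT_L$.

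If $d>1$, Proposition~\ref{prop:fibers} and continuity show that the ratio of the eigenvalues of $A$ is everywhere a primitive $d$th root of unity. Define
\[
t=-\epsilon h\ \ (d=1),\qquad t^2=-\epsilon h\ \ (d=2),\qquad t=\tr A\ \ (d=3).
\]
Then $t$ is a unit, and $t^{-1}A$ is conjugate to $A_0$ at every complex point. For $d=2$ we have $L\cong B\times S^1$, so $h$ is primitive in $H$. Hence in all three cases $R[t]$ is a real Laurent polynomial ring.

Fix a generator $v_1$ of $l_1$. Let $Y=\operatorname{Spec}R[t]\times\Gm^g$, where the second factor parametrizes generators $v_2,\dots,v_g$ of $l_2,\dots,l_g$ and a volume form on $V$. By \eqref{eq:chi}, $\dim Y=N+1$. Setting $v_{i+g}=t^{-1}Av_i$, the determinants $x_e$ and the function $t$ define a real morphism $Y\to X\times\Gm$.

This morphism is injective on complex points. Indeed, two points with the same image give isomorphic sheaves, by an isomorphism that matches the $v_i$ and the volume forms. By full faithfulness the two local systems agree and the isomorphism is a scalar, which is $1$ because it fixes $v_1$. By Zariski's main theorem the morphism is an open embedding. By Proposition~\ref{prop:tori}, its image is $X_T\times\Gm$ for some $T$.

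So $\cT_L$ consists of those elements of $\cT_T$ for which $A$ is conjugate to a multiple of $A_0$. This holds on all of $\cT_T$. There $A^d$ preserves the three distinct lines of a triangle of $T$, so it is scalar. If $d>1$, then $A$ itself is not scalar, because $T$ contains a chord from some $i$ to $i+g$. Therefore $\cT_L=\cT_T$, and $T$ is unique by Lemma~\ref{lem:cluster}(2).
\end{proof}

\end{document}
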